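# A Minimal Universal Reversible Cellular Automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest reversible cellular automaton on the line with two neighbours that was known to be universal has 24 states. We prove that an explicit rule with 4 states simulates every reversible one-dimensional cellular automaton, and that a two-neighbour reversible rule with this property exists on $n$ states exactly when $n$ is composite. The rule is programmed with infinite nets of colliding particles. The same nets give a universal partitioned automaton with 8 states and a universal reversible number-conserving automaton with three neighbours. The latter answers two questions of Morita.

## Introduction

A cellular automaton is reversible when each configuration has exactly one predecessor. T. Toffoli [17] showed that such automata can compute in dimension two, and K. Morita and M. Harao [14] obtained the same result on the line. J. Durand-Lose [5] then built a reversible one-dimensional automaton that is intrinsically universal for its class: it simulates every other reversible one-dimensional automaton. It is natural to ask how small these automata can be.

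Without reversibility, very small universal rules exist, such as those of M. Cook [3] and of N. Ollinger and G. Richard [15]. With reversibility, the best result we know for two neighbours is Morita's partitioned automaton with 24 states [12], which simulates cyclic tag systems. From it, Morita derived a universal reversible number-conserving automaton with four neighbours and 96 states [13]. In this last class, two-neighbour rules are products of shifts and identities [7], while three-neighbour rules can have interacting signals [9]. Morita asked whether a three-neighbour rule can be universal, and whether the class contains an intrinsically universal rule [13].

In this paper, we determine the least number of states of an intrinsically universal reversible automaton with two neighbours: it is 4. We also lower the bound for partitioned automata from 24 to 8, and we answer both questions on number-conserving automata positively.

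Our automaton applies the elementary rule 57 alternately to even and odd sites. This staggered update is the one used for rule 54 by A. Bobenko *et al.* [2]. V. Salo [16] proved that rule 57 generates all reversible gates when an external controller chooses the sites where it is applied. Here there is no controller, and the whole program lies in the initial configuration. Coding integers by distances between parallel particles, and checking collisions once before programming them symbolically, are techniques of [15]. At the logical level, we use controlled permutations of wires as in conservative logic [6], and we erase intermediate results as in C. H. Bennett's method [1].

Section 1 gives the definitions and reduces universality to a geometric statement. Section 2 presents the automaton and a large family of its space-time diagrams. Section 3 builds a logical block in this family. Section 4 assembles the blocks and proves the upper and lower bounds.

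## 1. Reversible automata, universality and drawings

All automata are one-dimensional, and we identify an automaton with its global map $H:S^{\mathbb Z}\to S^{\mathbb Z}$. It has *two neighbours* if, up to a shift, $H(c)_k=f(c_k,c_{k+1})$. It has *three neighbours* if $H(c)_k=f(c_{k-1},c_k,c_{k+1})$. It is *reversible* if it is bijective, and its inverse is then a cellular automaton [8]. A *diagram* is a bi-infinite orbit, seen as a colouring of $\mathbb Z^2$ with coordinates (space, time). The shift is $\sigma(c)_k=c_{k+1}$.

**Definition 1.** An automaton $H$ with states $S$ *simulates* an automaton $G$ with states $Q$ if there are integers $m,m',t,t'\ge1$ and $h,h'$, and an injection $\varphi:Q^{m'}\to S^m$ whose blockwise extension satisfies
$$\sigma^hH^t\bar\varphi=\bar\varphi\,\sigma^{h'}G^{t'}.$$
A reversible automaton is *universal* if it simulates every reversible automaton.

This is injective simulation, which is transitive [4]. Since $\bar\varphi$ preserves ultimate periodicity, a universal automaton runs the automaton of [12] on ultimately periodic configurations. It is thus also computationally universal in the sense used there.

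A permutation $g$ of a finite product $X\times Y$ defines a reversible two-neighbour *partitioned automaton*
$$P_g(c)_k=(x'_k,y'_{k-1}),\qquad\text{where }(x'_k,y'_k)=g(c_k).$$
A diagram of $P_g$ is a circuit with a gate $g$ at each point of $\mathbb Z^2$. Its $x$-wires have direction $\xi=(0,1)$ and its $y$-wires have direction $\eta=(1,1)$. The following reduction is known in other forms [5, 10]. We prove the form we need.

**Lemma 1.** *Every reversible automaton is simulated by some $P_g$ with $g$ an even permutation and $|X|,|Y|\ge3$.*

*Proof.* After grouping cells and composing with a shift, we may assume that $G(c)_k=f(c_k,c_{k+1})$ and $G^{-1}(c)_k=f'(c_{k-1},c_k)$. Let $X=Y$ be the disjoint union of $Q$, a copy $\bar Q$ of $Q$, and $Q^2$. Put
$$\begin{aligned}
g(c,c)&=(\bar c,\bar c),\\
g(\bar b,\bar a)&=((a,e),(b,e))&&\text{where }e=f(a,b),\\
g((c,e'),(c,e))&=(e,e')&&\text{if }c=f'(e,e').
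\end{aligned}$$
This partial map is injective and is undefined on at least two pairs, so it extends to an even permutation. Write $e=G(c)$. Starting from $(c_k,c_k)$, cell $k$ of $P_g$ takes the states $(\bar c_k,\bar c_{k-1})$, then $((c_{k-1},e_{k-1}),(c_{k-1},e_{k-2}))$, then $(e_{k-2},e_{k-2})$. Thus $P_g^3$ acts as $\sigma^{-2}G$. ∎

Our construction will place the gates of $P_g$ on a slanted lattice, and neighbouring gates will overlap. The next lemma turns such a picture into a simulation.

**Definition 2.** A *drawing* of $P_g$ in $H$ is a continuous injective map $\Phi$ from diagrams of $P_g$ to diagrams of $H$ with the following property. There are vectors $V_\xi=(x_\xi,t_\xi)$ and $V_\eta=(x_\eta,t_\eta)$, with $t_\xi,t_\eta>0$ and $x_\xi/t_\xi<x_\eta/t_\eta$, such that translating $D$ by $2\xi$ or $2\eta$ translates $\Phi(D)$ by $V_\xi$ or $V_\eta$ respectively.

Add a blank symbol to $X$ and to $Y$. Let $\hat g$ be the extension of $g$ that fixes every pair containing a blank. If $g$ is even, so is $\hat g$.

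**Lemma 2.** *If $H$ is reversible and $P_{\hat g}$ has a drawing in $H$, then $H$ simulates $P_g$.*

*Proof.* Let $\Lambda$ be the invertible linear map sending $2\xi,2\eta$ to $V_\xi,V_\eta$, and place each gate at its image under $\Lambda$. By compactness and compatibility with translations, there is a radius $r_0$ such that each state of the drawing depends only on the gates placed within distance $r_0$ of it.

Fix a large multiple $M$ of 8, and dilate a diagram $D$ of $P_g$ as follows. Its gate $a\xi+b\eta$ is moved to $2M(at_\eta\xi+bt_\xi\eta)$, its wires are stretched accordingly, and all other wires are blank. A symbol crosses a blank unchanged, so we get a diagram $\hat D$ of $P_{\hat g}$.

In $\Phi(\hat D)$, the gates of $D$ form the lattice generated by $Mt_\eta V_\xi$ and $Mt_\xi V_\eta$. Both vectors have time component $\tau=Mt_\xi t_\eta$, and their difference is $(\omega,0)$ with $\omega>0$. The row at time $-\tau/4$ meets the non-blank wires only at the two inputs of each gate $(k,0)$ of $D$. These two points are at distance $\omega/4$, and the pair repeats with period $\omega$. Cut the row into blocks of length $\omega$, each containing one pair at distance at least $\omega/4$ from its ends.

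The picture of non-blank wires scales with $M$, whereas $r_0$ is fixed. For large $M$, block $k$ therefore depends only on $D(k,0)$, through a map $\varphi$ that is the same for all $k$. The row at time $3\tau/4$ codes the next row of $D$ in the same way, up to a fixed translation. Hence $\sigma^hH^\tau\bar\varphi=\bar\varphi P_g$ for some $h$. Finally, one row determines $\Phi(\hat D)$ because $H$ is reversible, and so it determines $D$. Thus $\varphi$ is injective. ∎

## 2. The automaton and its collisions

Our automaton $F$ has states $(a,b)\in\{0,1\}^2$ and local rule
$$f((a,b),(a',b'))=\bigl(b',\ a+1+[b=0\text{ and }b'=1]\bigr),$$
where sums are taken modulo 2 and the bracket is 1 if its condition holds and 0 otherwise. Writing a state as $2a+b$ gives the following table.

| left \ right | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| **0** | 1 | 2 | 1 | 2 |
| **1** | 1 | 3 | 1 | 3 |
| **2** | 0 | 3 | 0 | 3 |
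| **3** | 0 | 2 | 0 | 2 |

Write the state of cell $k$ at time $t$ as $(z(2k+t+1,t-1),\,z(2k+t,t))$. The diagrams of $F$ then correspond to the binary arrays $z(x,t)$, defined for $x+t$ even, such that
$$z(x,t+1)=z(x,t-1)+1+[z(x-1,t)=0\text{ and }z(x+1,t)=1].\tag{1}$$
We call them *binary diagrams*. Equation (1) is the staggered rule 57. It can be solved for $z(x,t-1)$, so $F$ is reversible.

### Particles

Subtract a background of period 4 by setting $\tilde z(x,t)=z(x,t)+\beta_t$, where $\beta_t=\lfloor t/2\rfloor\bmod2$. Then (1) says that site $x$ of $\tilde z$ flips at step $t$ exactly when its neighbours are $(\beta_t,1-\beta_t)$.

Rows $t-1$ and $t$ of $\tilde z$ interleave into a bi-infinite word. There is a *particle* at position $x$ when letters $x$ and $x+1$ differ. It is *rising* if they read 01 and *falling* if they read 10. Step $t$ groups the positions into pairs $\{x,x+1\}$ with $x\equiv t\pmod 2$. A particle that is alone in its pair jumps to the other position if it is rising and $\beta_t=0$, or falling and $\beta_t=1$. Nothing else moves.

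Number the particles from left to right, giving even numbers to rising ones. *Phase* $n$ consists of steps $2n$ and $2n+1$, and *instant* $n$ is its beginning. Particle $m$ is *active* in the phases $n\equiv m\pmod 2$ and frozen in the others, so the neighbours of an active particle are frozen. During one phase, an active particle at an even position $x$:

- goes to $x+2$ if $x+1$ and $x+2$ are empty;
- goes to $x+1$ if $x+1$ is empty and $x+2$ is occupied;
- goes to $x-1$ if $x+1$ is occupied and $x-1$ is empty;
- stays at $x$ if $x+1$ and $x-1$ are occupied.

At odd positions, exchange left and right. Conversely, any bi-infinite ordered family of trajectories obeying these rules defines a binary diagram.

A free particle at even positions moves right. Its position at instant $n$ is the even element $R_u(n)$ of $\{n-u,n-u+1\}$, for some parameter $u$. A free particle at odd positions moves left, and its position is the odd element $L_v(n)$ of $\{v-n-1,v-n\}$.

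A *collision* begins at an instant $n$ with two particles at $e$ and $e+1$, where $e$ is even. Its *sign* $s$ is $+1$ if the left particle is active first and $-1$ otherwise. With enough room around them, the positions evolve as follows.

| $s$ | incoming $(u,v)$ | instant $n$ | instant $n+1$ | instant $n+2$ |
|---|---|---|---|---|
| $+1$ | $(n-e,\ n+e+2)$ | $e,\ e+1$ | $e-1,\ e+1$ | $e-1,\ e$ |
| $-1$ | $(n-e+1,\ n+e+1)$ | $e,\ e+1$ | $e,\ e+2$ | $e+1,\ e+2$ |

The particles bounce, and the outgoing right and left movers have parameters $u+1+2s$ and $v+1-2s$. In both cases
$$n=\frac{u+v}{2}-1,\qquad e=\frac{v-u-1-s}{2}.\tag{2}$$
Just after a collision, a particle may be stuck between its two neighbours for one active phase. We call this a *pause*. It adds 2 to the parameter of the particle.

### Nets

We consider diagrams whose collisions form a grid. Collision $(i,j)$ involves particles $i-j$ and $i-j+1$. Its outgoing left mover goes to collision $(i,j+1)$, and its outgoing right mover goes to $(i+1,j)$. The bits $\lambda(i,j)$ and $\rho(i,j)$ tell whether these two movers pause.

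**Definition 3.** A *net* consists of integer functions $u,v,\mu,\nu$, a sign $s$ and bits $\lambda,\rho$ on $\mathbb Z^2$, with $\mu,\nu\ge1$, that satisfy the following conditions. Omitted arguments are $(i,j)$.

- (N1) $u(i,j+1)=u+3+2\mu$ and $v(i+1,j)=v+3+2\nu$.
- (N2) $u(i+1,j)=u+1+2s+2\rho$ and $v(i,j+1)=v+1-2s+2\lambda$.
- (N3) $u\equiv i-j\pmod2$ and $v-u\equiv1+s\pmod4$.
- (N4) If $\lambda=1$, then $s=+1$ and $\mu=1$. If $\rho=1$, then $s=-1$ and $\nu=1$.

**Lemma 3.** *Every net describes a binary diagram in which collision $(i,j)$ has sign $s(i,j)$ and takes place at the instant and position given by (2). The net is determined by this diagram together with the values of $u,v,s$ at one given index.*

*Proof.* By (N3), $e$ is even and each particle is active in the right phases. By (N1) and (N2),
$$n(i,j+1)-n(i,j)=2+\mu-s+\lambda,\qquad n(i+1,j)-n(i,j)=2+\nu+s+\rho.\tag{3}$$
These differences are at least $2+\lambda$ and $2+\rho$. We can therefore define the trajectory of each particle at all instants: it follows the table during a collision, pauses if required, and moves freely until its next collision. By (N2), these parts fit together.

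We first show that the trajectories are strictly ordered. Let $x_m(n)$ be the position of particle $m=i-j$, and consider the instants between the end of collision $(i,j)$ and the beginning of collision $(i+1,j+1)$. At both ends, $x_{m+1}-x_m=1$. On this interval, $x_m$ is nonincreasing and then nondecreasing, while $x_{m+1}$ is nondecreasing and then nonincreasing. The distance is thus positive as long as neither particle has made a move in its second direction, and also once both have.

Suppose that $x_m$ has already increased and $x_{m+1}$ has not yet decreased. Let $u^*=u(i+1,j+1)-2\rho(i,j+1)$ be the parameter of particle $m$ as it leaves collision $(i,j+1)$. The table and the formula for $R_u$ give
$$x_m(n)\le n-u^*+1,\qquad x_{m+1}(n)\ge n-u(i+1,j)-1.$$
Hence
$$x_{m+1}(n)-x_m(n)\ge u^*-u(i+1,j)-2=1+2\mu(i+1,j)-2\rho(i,j+1)\ge1.$$
The remaining case is the mirror image, with $v,\nu,\lambda$ in place of $u,\mu,\rho$.

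Since the trajectories are ordered and the neighbours of an active particle are frozen, every position that a particle must enter is empty. In a collision, the position that must be occupied is held by the partner. It remains to justify the pauses. Suppose that $\lambda(i,j)=1$, and write $n,e$ for the coordinates of $(i,j)$. By (N4) and (2), collision $(i,j+1)$ has sign $+1$ and begins at instant $n+3$ at position $e-2$. Its left particle is frozen in phase $n+2$, so it is already at $e-2$ at instant $n+2$. At that instant, the active particle at $e-1$ has neighbours at $e-2$ and $e$, and it does stay in place. The case $\rho=1$ is symmetric.

For the last statement, the position of a particle changes parity once in each of its collisions and never otherwise. The trajectories therefore determine all collisions and their succession. Once one collision is indexed, they determine $u,v,s$ everywhere, and (N1) and (N2) give the other functions. ∎

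### Staircases

Draw the grid $\mathbb Z^2$ with $i$ increasing downwards and $j$ increasing to the right. Represent collision $(i,j)$ by the unit square whose lower right corner is $(i,j)$. Write $s(i,j)$ inside this square. Give its lower edge the *value* $\nu(i,j)$ and the pause bit $\rho(i,j)$, and give its right edge the value $\mu(i,j)$ and the pause bit $\lambda(i,j)$.

A *staircase* is a bi-infinite path that alternates finite rightward steps and finite downward steps. Consider pairwise vertex-disjoint staircases
$$\dots,\ C_r,\ O_r,\ C_{r+1},\ O_{r+1},\ \dots$$
listed from lower left to upper right. The $C_r$ are *closing* and the $O_r$ are *opening*. We require that the horizontal steps of $O_r$ lie on the same lines as those of $C_r$, and that its vertical steps lie on the same lines as those of $C_{r+1}$.

Thus, following a grid line rightwards or downwards, closing and opening steps alternate. The part of the line from a closing step to the next opening step is *asleep*. The other parts outside the steps are *plain*. In a *staircase system*, each maximal plain interval carries a positive integer *label*. This label must equal the length of the opening step before it and of the closing step after it, whenever these steps exist.

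**Lemma 4.** *A staircase system defines a net, unique once $u$ and $v$ are chosen at one collision subject to (N3). In this net, a plain edge with label $a$ has value $2a$.*

*Proof.* Put $s=-1$ between $C_r$ and $O_r$, and $s=+1$ between $O_r$ and $C_{r+1}$. Assign values to edges as follows.

- A plain edge with label $a$ has value $2a$.
- A sleeping edge has value 1. These are the only edges with pause bit 1.
- The edges of a closing step of length $a$ have values $2a+1,2a-1,\dots,3$.
- The edges of an opening step of length $a$ have values $1,3,\dots,2a-1$.

Horizontal sleeping edges lie in negative regions and vertical ones in positive regions, which gives (N4).

Denote the four edges at vertex $(i,j)$ by $W,E,N,S$. Equations (N1) and (N2) can be integrated if and only if, at every vertex,
$$\mu_S-\mu_N=\bigl(s(i,j+1)-s(i,j)\bigr)+\rho_E-\rho_W,$$
$$\nu_E-\nu_W=\bigl(s(i,j)-s(i+1,j)\bigr)+\lambda_S-\lambda_N.$$
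The first parenthesis is $-2$, $+2$ or $0$ according to whether $N$ is on a closing staircase, on an opening one, or on neither. The second parenthesis is given by $W$ in the same way.

Away from the staircases, all terms vanish. Inside a step, the crossing line is plain and keeps its value, while the value along the step changes by $-2$ or $+2$ as required. The corners are listed below, with a star marking a pause bit. Each row satisfies both equations.

| corner | $\nu_W$ | $\nu_E$ | $\mu_N$ | $\mu_S$ |
|---|---|---|---|---|
| closing, turning down | $3$ | $1^*$ | $2a$ | $2a+1$ |
| closing, turning right | $2a$ | $2a+1$ | $3$ | $1^*$ |
| opening, turning down | $2a-1$ | $2a$ | $1^*$ | $1$ |
| opening, turning right | $1^*$ | $1$ | $2a-1$ | $2a$ |

Finally, crossing an edge changes the parity of $u$. Modulo 4, it adds to $v-u$ twice the sum of the value and the pause bit of the edge. This sum is odd exactly on the staircases, that is, exactly when $s$ changes. So (N3) propagates from one collision to all. ∎

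From now on, we only work with staircase systems.

## 3. Readers and the elementary block

A closing staircase reads the label of a horizontal line and advances by that amount. It then reads the label of the vertical line it has reached, and so on. We take all labels close to a constant $K$, so that a small change of label moves the staircase to a neighbouring line.

Fix an even integer $K$, larger than all channel numbers used below. Horizontal line $Kk+\alpha$, with $0\le\alpha<K$, is *data channel* $\alpha$ in *slot* $k$. Vertical line $Kl+\gamma$, with $0\le\gamma<K$, is *clock channel* $\gamma$ in slot $l$.

A *line of readers* is given by *delays* $d_r,d'_r\ge2$ and *offsets* $c_r$, for $r\in\mathbb Z$, such that $c_{r+1}=c_r+d'_r+d_{r+1}$. We picture readers from left to right by increasing $r$. In a *run*, reader $r$ is tuned to data channel $p_r(k)$ in slot $k$ and to clock channel $q_r(l)$ in slot $l$. It receives numbers $A_r(k,\alpha)$ and $B_r(l,\gamma)$ in $\{-1,0,1\}$, among which it reads
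$$a_r(k)=A_r(k,p_r(k)),\qquad b_r(l)=B_r(l,q_r(l)).$$
These quantities must satisfy
$$q_r(k+c_r)=q_r(k+c_r-1)+a_r(k),\qquad p_r(k+1)=p_r(k)+b_r(k+c_r),\tag{4}$$
$$A_{r+1}(k,\alpha)=\begin{cases}a_{r+1}(k-d_{r+1})&\text{if }\alpha=p_r(k),\\A_r(k,\alpha)&\text{otherwise,}\end{cases}\tag{5}$$
$$B_r(l,\gamma)=\begin{cases}b_r(l-d'_r)&\text{if }\gamma=q_{r+1}(l),\\B_{r+1}(l,\gamma)&\text{otherwise.}\end{cases}\tag{6}$$

**Lemma 5.** *Every run defines a staircase system in which the lines arriving at $C_r$ have labels $K+A_r$ and $K+B_r$.*

*Proof.* The horizontal steps of $C_r$ and $O_r$ lie on the lines $Kk+p_r(k)$. The $k$-th step of $C_r$ ends on the vertical line $Kl+q_r(l)$ with $l=k+c_r$. The $k$-th step of $O_r$ ends on the vertical line $Kl+q_{r+1}(l)$ with $l=k+c_r+d'_r$.

Along $C_r$, the clock slot minus the data slot is $c_r-1$ or $c_r$. Along $O_r$, it is $c_r+d'_r-1$ or $c_r+d'_r$. All delays are at least 2, so the staircases are disjoint and correctly ordered.

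By (4), the steps of $C_r$ in data slot $k$ and clock slot $l$ have lengths $K+a_r(k)$ and $K+b_r(l)$. Those of $O_r$ have lengths $K+a_{r+1}(k-d_{r+1})$ and $K+b_r(l-d'_r)$. Equations (5) and (6) are then exactly the conditions on labels. ∎

We call the nonzero numbers *tokens*. Equations (4) to (6) read as follows.

- Data tokens travel to the right and clock tokens travel to the left. A token keeps its slot and channel until it meets a reader tuned to that channel, which *catches* it.
- A data token caught by reader $r$ is added to $q_r$. It reappears in front of reader $r$, delayed by $d_r$ slots, on the channel $p_{r-1}$ of its new slot.
- A clock token caught by reader $r$ is added to $p_r$. It reappears in front of reader $r$, delayed by $d'_r$ slots, on the channel $q_{r+1}$ of its new slot.

At its *step* $k$, reader $r$ handles data slot $k$ and then clock slot $k+c_r$. To give a run, it suffices to give routes for the tokens and channels for the readers that obey these rules.

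A run of finitely many consecutive readers is *sealed* if the first one catches no data token and the last one catches no clock token. Routes then do not depend on outside readers, so sealed runs with matching inputs and outputs can be concatenated. The delay $d$ of the first reader plays no role in a sealed run, and we may use it to adjust offsets.

### Signals and routers

Let $U=50$ and $T=16U$. A *pulse* at slot $k$ is a data token $+1$ in slot $k$ followed by a token $-1$ in slot $k+2U$ on the same channel. A *packet* at slot $k$ consists of two pulses, at $k$ and $k+8U$. The *clock* consists of tokens $+1$ in the slots congruent to $U$ modulo $T$, and tokens $-1$ in the slots congruent to $9U$, all on clock channel 3. Channels 0 and 1 of both kinds never carry tokens.

A *data router* consists of two readers with resting channels $(p,q)=(\alpha',0)$ and $(\alpha,0)$. Suppose that channel $\alpha$ carries non-overlapping pulses and that channel $\alpha'$ is empty on arrival. The second reader catches these pulses, and its clock channel alternates between 0 and 1. The router therefore moves them from $\alpha$ to $\alpha'$, with any chosen delay $d\ge2$. Its run is sealed and affects no other token.

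Symmetrically, the *clock router* consists of two readers with resting channels $(0,5)$ and $(0,3)$. It moves alternating clock tokens from channel 5 to channel 3, and we give it the delay $T-6$.

### The core

The *core* consists of the nine readers below. Where two channels are shown, the first is the resting one and the second is the *raised* one. All delays between these readers are 2, except $d'_3=6$, so that $c_9-c_1=36$.

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $p_r$ | 4/5 | 2 | 0/1 | 11 | 8/9 | 10 | 6 | 4/5 | 0 |
| $q_r$ | 8 | 4/5 | 3 | 5 | 6/7 | 8/9 | 0 | 2/3 | 6 |

The first pulse of a control packet diverts a clock token, which sets a switch in reader 5. The second pulse diverts the next clock token, which resets the switch. The clock leaves in the same way whether or not it was diverted, so it keeps no trace of the control.

**Lemma 6.** *Assume that $c_1\equiv0\pmod T$ and that the core receives the clock. Assume that the only data tokens it receives on channels below 12 are:*

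- *control packets on channel 2, at some slots $kT$;*
- *target pulses on channels 8 and 9 at some slots $kT+4U$ or $kT+12U$, and on channel 10 at some slots $kT+4U-2$ or $kT+12U-2$.*

*Call a target pulse* switched *if it is at slot $kT+4U$ or $kT+4U-2$ and there is a control packet at slot $kT$. Then the core has a sealed run in which the clock tokens leave on channel 5 with delay 6, the control packets leave on channel 6 with delay 4, and the target pulses leave as follows. Channels from 12 on are not affected.*

| input channel | 8 | 9 | 10 |
|---|---|---|---|
| not switched | channel 11, delay 2 | channel 9, delay 0 | channel 8, delay 2 |
| switched | channel 8, delay 0 | channel 11, delay 2 | channel 9, delay 2 |

*Proof.* We may assume $c_1=0$. Consider one period, say $k=0$, starting with all readers at rest. Call *event* $h$ the passage of the tokens that enter in slot $hU$ or $hU-2$. Events 0, 2, 8, 10 involve the control, events 1, 9 involve the clock, and events 4, 6, 12, 14 involve the targets.

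The routes below delay a token by at most 6. So event $h$ only concerns reader steps in $[hU-36,\,hU+6]$, and these intervals are disjoint. During a data event, all $p_r$ are constant and they determine the routes. During a clock event, the same holds for the $q_r$. The table of channels gives the following complete list of catches.

1. Suppose $p_1=p_8$. A control token is caught by reader 2 and reappears on channel $p_1$. It is then caught by reader 8 and reappears on $p_7=6$.
2. A target token on channel 10 is caught by reader 6 and reappears on $p_5$. One that enters on channel $p_5$ is caught by reader 5 and reappears on $p_4=11$. One that enters on the other channel of $\{8,9\}$ is not caught.
3. Suppose all $q_r$ are at rest. A clock token is caught by reader 3 only and reappears on $q_4=5$. Its delay is 6.
4. Suppose exactly $q_2$ and $q_8$ are raised. A clock token is caught by readers 8, 5 and 1 in turn, and reappears on $q_9=6$, $q_6=8$ and $q_2=5$ respectively. Its delay is again 6.

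A target pulse can raise $q_5$ or $q_6$. Its two tokens pass with no clock event between them, so they follow the same route and the raised channel is restored before the next clock event.

If there is no control packet, both clock tokens follow route 3. They raise and restore $p_3$, and $p_5=8$ throughout.

If there is a control packet, event 0 raises $q_2$ and $q_8$. Event 1 follows route 4 and raises $p_1,p_5,p_8$. Since $p_1=p_8$ still holds, event 2 restores $q_2$ and $q_8$. Events 4 and 6 see $p_5=9$. Event 8 raises $q_2$ and $q_8$ again, event 9 follows route 4 and restores $p_1,p_5,p_8$, and event 10 restores $q_2$ and $q_8$. Events 12 and 14 see $p_5=8$.

In both cases the period ends at rest and the outputs are as stated. Reader 1 catches no data token and reader 9 catches no clock token. ∎

### The block

A *wire* is a data channel numbered at least 12. Choose finitely many wires, including a control wire $w_0$ and three other wires $w_1,w_2,w_3$, and choose a sign $\pm$. The *elementary block* consists, from left to right, of the clock router, input routers, the core and output routers. The data routers are as follows.

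| wire | input router | output router |
|---|---|---|
| $w_0$ | to 2, delay $T$ | from 6, delay $T-4$ |
| $w_1$ | to 8, delay $T\pm4U$ | from 11, delay $T\mp4U-2$ |
| $w_2$ | to 10, delay $T\pm4U-2$ | from 8, delay $T\mp4U$ |
| $w_3$ | to 9, delay $T\pm4U$ | from 9, delay $T\mp4U$ |
| any other | to a private spare channel, delay $T$ | from that channel, delay $T$ |

Spare channels are also numbered at least 12. We adjust the offset of the core to be a multiple of $T$.

Suppose that the wires carry pulses at slots $kT$ or $kT+8U$, and that those of $w_0$ form packets. By Lemma 6, the block returns the clock and delays every pulse by exactly $2T$. Pulses stay on their wires, with one exception. When $w_0$ carries a packet at $kT$, the block with sign $+$ moves the pulses at $kT$ along the cycle $w_1\to w_2\to w_3\to w_1$. The block with sign $-$ does the same to the pulses at $kT+8U$. A block with sign $+$ followed by a block with sign $-$ thus performs a controlled 3-cycle on whole packets.

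**Proposition 1.** *Let $g$ be an even permutation of $X\times Y$, with $|X|,|Y|\ge3$. Take one wire for each element of the disjoint union of $X$ and $Y$. There are a finite sequence of readers, called a* layer*, and a positive multiple $I$ of $T$ with the following property.*

*Suppose the layer has first offset divisible by $T$ and receives the clock together with, for every $k$, packets at slot $kT$ on exactly two wires $x_k\in X$ and $y_k\in Y$. Then it has a sealed run that returns the clock and emits packets on $x'_k$ at slot $kT+I$ and on $y'_k$ at slot $(k+1)T+I$, where $(x'_k,y'_k)=g(x_k,y_k)$. Its first reader keeps the channels $(0,0)$. The run depends on the inputs in a local and translation-invariant way.*

*Proof.* Two blocks can apply a 3-cycle to $x$ when $y$ has a given value, or to $y$ when $x$ has a given value. These permutations generate the alternating group on each row and each column of $X\times Y$. Alternating groups on two intersecting sets of size at least 3 generate the alternating group on their union. Hence $g$ is a product of such permutations, which we may take nonempty.

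Concatenate the corresponding blocks. In the last one, add $T$ to the delays of the output routers leading to wires of $Y$. Put in front a reader with channels $(0,0)$, which catches nothing. Locality and invariance hold for each router and each core, and hence for the layer. ∎

## 4. Simulation of reversible cellular automata

We now stack layers, one for each time step of $P_g$. The point to check is that the data do not shift the particles by amounts that accumulate from gate to gate.

**Proposition 2.** *Let $g$ be an even permutation of $X\times Y$ that has a fixed point, with $|X|,|Y|\ge3$. Then $P_g$ has a drawing in the binary diagrams, in the coordinates $(x,t)$ of (1), with $V_\xi,V_\eta\in(4\mathbb Z)^2$. Every diagram of this drawing contains particles.*

*Proof.* Repeat the layer of Proposition 1 periodically. Adjust the delay of its first reader so that layer $t$ begins at offset $tJ$, where $J$ is a positive multiple of $T$. Given a diagram $D$ of $P_g$, feed layer $t$ with the clock and with the packets coding $D(k,t)$ at slots $kT+tI$. The outputs of each layer match the inputs of its neighbours, so we get a run and, by Lemma 5, a staircase system.

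Translating $D$ by $(k,t)$ translates this system by
$$(\Delta i,\Delta j)=K\,(kT+tI,\ kT+tI+tJ).\tag{7}$$

Let $C$ be the closing staircase of the first reader of layer $t$. It does not depend on $D$. Let $\Pi(k,t)$ be the square immediately below and to the left of the end of its horizontal step in slot $kT+tI-1$. This square has sign $+1$. Fix $(u,v)$ at $\Pi(0,0)$, subject to (N3) and independently of $D$. Lemmas 4 and 3 give a net and a binary diagram $\Phi(D)$.

*Continuity and injectivity.* A finite window of $\Phi(D)$ is determined by finitely many collisions, and these are determined by a finite part of $D$. So $\Phi$ is continuous. By Lemma 3, $\Phi(D)$ determines the net. It therefore determines the labels arriving at each layer, and hence $D$.

*Translations.* Let $\pi(k,t)$ be the value of $(u,v)$ at $\Pi(k,t)$. Go from $\Pi(k,t)$ to $\Pi(k+1,t)$ through the squares that follow $C$ on its lower left side, and add up the increments (N1) and (N2). All these squares have sign $+1$. The vertical edges crossed are asleep at fixed places or have labels given by the clock, so their contribution is fixed. The horizontal edges crossed are plain and belong to $KT$ consecutive lines. The tokens on these lines form two complete packets and sum to zero. Hence $\pi(k+1,t)-\pi(k,t)$ is a constant, independent of $D,k,t$.

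It follows that $\pi(k,t+1)-\pi(k,t)$ does not depend on $k$. This difference is also a sum of boundedly many local increments. Since $P_g$ is reversible, it is a function of a bounded window around cell $k$ in row $t$ of $D$, and the function is the same for all $D,k,t$. A single row can contain any two given windows, so this function is constant.

Consequently, translating $D$ shifts the indices of the net by (7) and adds to $(u,v)$ a vector $(\Delta u,\Delta v)$ that does not depend on $D$. Since $K$ is even, (N3) gives $\Delta u\equiv0\pmod2$ and $\Delta v-\Delta u\equiv0\pmod4$. By (2), all collisions move by the same even number of positions and the same even number of phases. Particle numbers also change by an even amount. Thus $\Phi(D)$ is translated, and the vectors $V_\xi,V_\eta$ corresponding to $2\xi,2\eta$ lie in $(4\mathbb Z)^2$.

*Speeds.* Apply this to a constant diagram $D$, which exists because $g$ has a fixed point. By (3), the instant of a collision increases with $i$ and with $j$, so (7) gives $0<t_\xi<t_\eta$. Both $V_\xi$ and $V_\eta$ preserve $\Phi(D)$ and change particle numbers by $\Delta i-\Delta j=-2KJ$. The horizontal translation $t_\xi V_\eta-t_\eta V_\xi$ therefore increases particle numbers by $2KJ(t_\eta-t_\xi)>0$. It must point to the right, which means that $x_\xi/t_\xi<x_\eta/t_\eta$. ∎

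**Theorem 1.** *The reversible two-neighbour automaton $F$ with 4 states is universal.*

*Proof.* Take $g$ from Lemma 1 and apply Proposition 2 to $\hat g$, which is even and has a fixed point. The change of coordinates $x=2k+t$ preserves time and the order of speeds, so we obtain a drawing of $P_{\hat g}$ in $F$. Lemma 2 concludes. ∎

The next theorem shows that 4 is optimal. Its negative part is an instance of the Welch index argument [8].

**Theorem 2.** *A universal reversible two-neighbour automaton with $n$ states exists if and only if $n$ is composite.*

*Proof.* If $n$ is composite, take a product of two sets containing $\{0,1\}$ as state set, and compose the following three bijections.

1. When $a_k,b_k,b_{k+1}\in\{0,1\}$, add $1+[b_k=0\text{ and }b_{k+1}=1]$ to $a_k$ modulo 2.
2. Replace $b_k$ by $b_{k+1}$.
3. Exchange the two components of each state that lies in $\{0,1\}^2$.

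The result is reversible, has two neighbours, and contains $F$ as a subautomaton.

The case $n=1$ is trivial. Let $n$ be prime, and let $H$ be reversible with local rule $f:S^2\to S$, where $|S|=n$. By the balance theorem for surjective automata [8], every nonempty word has exactly $n$ preimage words.

Suppose that $f(a,b)=f(a',b)$ and $f(c,d)=f(c,d')$ with $a\ne a'$ and $d\ne d'$. Let $w$ be the image of a long word that begins with $ab$ and ends with $cd$. Since $H^{-1}$ is a cellular automaton, all preimages of $w$ have the same middle letter. The left part of any preimage can thus be glued to the right part of any other. So the $n$ preimages form a product of two sets, each with at least two elements. This contradicts the primality of $n$.

Hence $f$ is permutive in one of its arguments, say the first; the other case is symmetric. For two distinct configurations that differ in finitely many cells, the rightmost difference then stays in place under $H$. In any automaton simulated by $H$, the rightmost difference must therefore move at an asymptotic speed that does not depend on the two configurations. This fails for the reversible automaton $\sigma\times\sigma^{-1}$ on two binary tracks. So $H$ is not universal. ∎

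We finally transfer the construction to the two classes studied by Morita. An automaton with states $\{0,\dots,n-1\}$ is *number-conserving* if 0 is quiescent and the sum of the states of every finite configuration is preserved. The second construction below uses alternating pairs of cells as in [11], and splits a state into digits as in [13].

**Theorem 3.** *There is a universal reversible partitioned automaton with two neighbours and 8 states. There is a universal reversible number-conserving automaton with three neighbours and 18 states.*

*Proof.* In each case, we send binary diagrams containing particles to diagrams of the new automaton. The map is local and injective, and it respects translations by $(4\mathbb Z)^2$, up to a change of coordinates that preserves time and the order of speeds. Universality then follows as in Theorem 1.

For the partitioned automaton, take $X=\{0,1\}$ and $Y=\{0,1\}^2$. Put
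$$g(\delta,(W,S))=(W+N,(N,E)),\quad\text{where }E=S+\delta\text{ and }N=S+1+[W=0\text{ and }E=1].$$
The output determines $N$, $E$, $W$, $S$ and $\delta$ in turn, so $g$ is a permutation. Given a binary diagram, a cell $k$ and a time $t$, let $x=2k-t+1$ and
$$W=z(x-1,t),\qquad E=z(x+1,t),\qquad S=z(x,t-1).$$
By (1), the states $(S+E,(W,S))$ form a diagram of $P_g$, from which $z$ can be read.

For the number-conserving automaton, write a state as $6m+3b+w$, with $m,w\in\{0,1,2\}$ and $b\in\{0,1\}$. Call $\{x,x+1\}$ a *pair* if $m_x=0$ and $m_{x+1}\ne0$. Pairs are disjoint in every configuration. One step consists of two operations.

1. In each pair, let $\theta=(b_x+m_{x+1}-1)\bmod2$, and exchange $w_x$ and $w_{x+1}$ if $\{w_x,w_{x+1}\}=\{0,1+\theta\}$.
2. Shift the track $m$ one cell to the right.

The first operation is an involution and the second is a bijection. Both preserve the sum of the states, and their composition has three neighbours.

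Given a binary diagram, set $w_x$ at time $t$ to 0, 1 or 2 according to whether position $x$ is empty, holds a rising particle or holds a falling one. Set $b_x=\lfloor x/2\rfloor\bmod2$. Set $m_x=0,1,0,2$ according to whether $x-t\equiv0,1,2,3\pmod4$. The pairs are then those with $x\equiv t\pmod2$, and
$$\theta\equiv\lfloor x/2\rfloor+(x-t)/2\equiv\beta_t\pmod2.$$
This is exactly the particle rule of Section 2, so we get a diagram of the new automaton. It determines $z$ as soon as there is a particle. ∎

## Conclusion

A reversible automaton with two neighbours needs exactly 4 states to simulate all reversible automata. The proof uses two collisions and one three-particle effect, the pause. The rest is programming with staircases, and it transfers to other automata that carry the same particles. In particular, it gives a universal reversible number-conserving rule with three neighbours, the least possible number by [7].

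Our lower bound concerns intrinsic universality only. With three neighbours, the reversible two-state rules are shifts and complemented shifts, so the least number of states is 3 or 4, and we do not know which. We also do not know whether the bounds 8 and 18 of Theorem 3 are optimal.
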